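\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\vel}{\boldsymbol v}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{Sharp Mixing Rates for Dispersing Billiards\\ with Infinite Cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}
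\maketitle

\begin{abstract}
We determine the asymptotic behaviour of correlations in the dispersing billiards with infinite cusps studied by Lenci, P\`ene and Zhang, for every order $\beta>0$ of the cusps. The collision map is Krickeberg mixing with rate $n^{-1/(\beta+1)}$. The flow is Krickeberg mixing of all orders, with rate $t^{\beta-1}$ if $\beta<1$ and $1/\log t$ if $\beta=1$. If $\beta>1$, the table has finite area and the correlations of the flow are asymptotic to a multiple of $t^{1-\beta}$. All leading constants are explicit, and the two-point asymptotics have power-saving errors. The proofs combine a local estimate on the total duration of several consecutive excursions with a renewal theorem for invertible systems which covers every tail exponent.
\end{abstract}

\tableofcontents

\part{Introduction}

\section{Background on billiards and mixing}

In a planar billiard, a point particle travels at unit speed in a closed domain $Q$ and bounces elastically off $\partial Q$. The billiard is \emph{dispersing} when the walls curve away from the table. For bounded dispersing tables, mixing goes back to Sinai, and its speed is known in many cases \cite{CM,Y,C,CZ1}.

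Much less is known when two walls run off to infinity along a common asymptote. Lenci \cite{L1,L2} established hyperbolicity and ergodicity for tables with such an \emph{infinite cusp}. Arbieto, Markarian, Pacifico and Soares \cite{AMPS} proved that the collision map of Lenci's tables is of zero type, so that correlations tend to zero. Recently Lenci, P\`ene and Zhang \cite{LPZ} obtained functional limit theorems for ergodic sums, in tables with finitely many cusps of power shape. Those theorems describe time averages. They do not give the probability of finding the particle in a given region at a given time.

In infinite measure this probability tends to zero. The notion of mixing proposed by Hopf and Krickeberg \cite{H,K} asks for a rate $\rho(t)$ such that
$$\nu(A\cap\Phi^{-t}B)\sim\rho(t)\,\nu(A)\,\nu(B)$$
for all bounded sets $A,B$ with negligible boundary. For renewal processes with tail exponent $a\le1$ this is the strong renewal theorem. It can fail when $a\le1/2$, where one needs local information on the waiting times \cite{GL,CD}. Operator renewal theory \cite{S,G1} has carried it to expanding maps \cite{MT1,G2}, to some invertible maps \cite{M,LT} and to semiflows \cite{MT2,BMT1}; see \cite{DN} for another approach. Among billiards, the standard example is the periodic Lorentz gas \cite{SV,P}, which is a group extension. For aperiodic Lorentz gases the K-property is studied in \cite{CL}. In finite measure, polynomial upper bounds for billiard flows are proved in \cite{BBM}, while the matching lower bounds of \cite{BMT2} concern maps.

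Here we prove mixing with exact rates, for the map and for the flow, in all the tables of \cite{LPZ}. The boundary of $Q$ is made of finitely many disjoint dispersing $C^3$ curves with non-vanishing curvature, and we assume the following.
\begin{itemize}
\item[\textbf{(h1)}] Outside a bounded set, $Q$ is the union of $\mathcal J\ge1$ cusps. In suitable Cartesian coordinates $(s,z)$, the $i$-th cusp is
$$|z|\le f_i(s):=\frac{\mathfrak c_i}{\beta s^\beta},\qquad s>\widehat s,$$
where $\beta>0$ and $\mathfrak c_i>0$. We call $s$ the \emph{depth}.
\item[\textbf{(h2)}] The axis of each cusp, followed back from infinity, meets $\partial Q$, and its first meeting is transversal.
\end{itemize}
The area of $Q$ is finite exactly when $\beta>1$.

\section{Mixing theorems for the billiard map and flow}

The flow $\Phi^t$ acts on $Q\times\mathbb S^1$ and preserves $\nu=\text{area}\times\text{angle}$. The collision map $\cF$ acts on $\cM=\partial Q\times[-\pi/2,\pi/2]$ and preserves the infinite measure $d\mu=\cos\varphi\,dr\,d\varphi$. Put $\alpha=\beta/(\beta+1)$, $I_b=\int_0^{\pi/2}(\sin\varphi)^b\,d\varphi$ and
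\begin{equation}\label{kappa}
\kappa_1=\frac4\beta\,I_{1/\alpha}^{\alpha}\sum_i\mathfrak c_i^{1/(\beta+1)},
\qquad
\kappa_2=\frac4\beta\Big(\frac{2I_{1/\beta-1}}{\beta}\Big)^{\beta}\sum_i\mathfrak c_i .
\end{equation}
In the statements below, $\xi>0$ depends only on $\beta$.

\begin{theorem}[Billiard map: Krickeberg mixing]\label{thm:map}
Let $\beta>0$, and let $v,w$ be H\"older functions on $\cM$ with compact support. Then
$$\int_\cM v\cdot w\circ\cF^n\,d\mu=\frac{\sin\pi\alpha}{\pi\kappa_1}\,n^{\alpha-1}\mu(v)\mu(w)+O(n^{\alpha-1-\xi}).$$
\end{theorem}

This is proved in Section~\ref{sec:map}. For the flow, let $v,w$ be $C^\infty$ functions with compact support in $(\operatorname{int}Q)\times\mathbb S^1$, and set $C_{v,w}(t)=\int v\cdot w\circ\Phi^t\,d\nu$.

\begin{theorem}[Billiard flow in infinite area: Krickeberg mixing]\label{thm:inf}
If $\beta<1$, then
$$C_{v,w}(t)=\frac{\sin\pi\beta}{\pi\kappa_2}\,t^{\beta-1}\nu(v)\nu(w)+O(t^{\beta-1-\xi}).$$
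If $\beta=1$, there is $\lambda>0$ such that
$$C_{v,w}(t)=\frac{\nu(v)\nu(w)}{\kappa_2}\int_0^1\frac{(\lambda t)^{-x}}{\Gamma(1-x)}\,dx+O(t^{-\xi})
=\frac{\nu(v)\nu(w)}{\kappa_2\log t}+O\Big(\frac1{\log^2t}\Big).$$
\end{theorem}

\begin{theorem}[Billiard flow in finite area: sharp decay of correlations]\label{thm:fin}
If $\beta>1$ and $\cV=2\pi\operatorname{Area}(Q)$, then
$$C_{v,w}(t)-\frac{\nu(v)\nu(w)}{\cV}=\frac{\kappa_2\,\nu(v)\nu(w)}{(\beta-1)\cV^2}\,t^{1-\beta}+O(t^{1-\beta-\xi}).$$
If moreover $\nu(v)\nu(w)=0$, then $C_{v,w}(t)=O(t^{-\beta+\varepsilon})$ for every $\varepsilon>0$.
\end{theorem}

Thus for $1<\beta\le2$ the correlations are integrable exactly when one of the two observables is centered. This explains why the central limit theorem of \cite[Theorem 5]{LPZ} has the standard normalization for all $\beta>1$.

Let $\rho(t)$ be $\frac{\sin\pi\beta}{\pi\kappa_2}t^{\beta-1}$, $\frac1{\kappa_2\log t}$ or $\frac1\cV$, according as $\beta<1$, $\beta=1$ or $\beta>1$.

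\begin{theorem}[Billiard flow: mixing of all orders]\label{thm:all}
Let $\beta>0$ and $k\ge1$. Let $A_0,\dots,A_k\subset Q\times\mathbb S^1$ be bounded sets with $\nu(\partial A_j)=0$. As $\min_jt_j\to\infty$,
$$\frac{\nu\big(A_0\cap\Phi^{-t_1}A_1\cap\dots\cap\Phi^{-(t_1+\dots+t_k)}A_k\big)}{\rho(t_1)\cdots\rho(t_k)}\longrightarrow\nu(A_0)\cdots\nu(A_k).$$
\end{theorem}

Integration over the gaps gives the moments of occupation times. For $\beta<1$ they are those of the limit law in \cite[Theorem 6]{LPZ}. For $\beta=1$, a case left out of \cite{LPZ}, we obtain the following.

\begin{corollary}[Billiard flow at the critical order: Law of Large Numbers]\label{cor}
If $\beta=1$ and $f\in L^1(\nu)$, then $\frac{\kappa_2\log t}{t}\int_0^tf\circ\Phi^s\,ds\to\nu(f)$ in measure on every bounded set.
\end{corollary}

The results on the flow are proved in Section~\ref{sec:flow}. From the preprint \cite{LPZ} we take the description of one excursion and the hyperbolic estimates for the induced map. These inputs, and the Young tower that they yield, are stated as (P1)--(P4) in Part~\ref{part2}.

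The main obstacle is that the tail exponent is at most $1/2$ for the map when $\beta\le1$, and for the flow when $\beta\le1/2$. The usual remedy \cite{G2,DN} is a local bound $O(t^{-1-a})$ for the return time to a Markov set. Here such a return may contain several long excursions, which are strongly dependent, and we only obtain $O(t^{-1-\eta})$ for some $\eta<a$. We show that this suffices once it is combined with an error term in the tail asymptotics, by interpolating between the two estimates at each dyadic frequency scale.

\medskip\noindent\textbf{Notation.} We write $\jb t=1+|t|$. The symbols $\lesssim$ and $\approx$ denote inequalities up to constant factors, and $h_k$ is the $k$-th Birkhoff sum of $h$, for $k\in\Z$.

\part{Properties of billiards with infinite cusps}\label{part2}

\section{The corner series}

Let $M\subset\cM$ consist of the collisions outside the cusps $\{s>\widehat s\}$. The cut $\widehat s$ can be taken as large as we wish. Let $R$ be the first return time to $M$, let $F=\cF^R$, and let $\tau(x)$ be the time the flow takes from $x$ to $Fx$. Let $M_N^{(i)}$ be the set of points with $R=N$ which enter the $i$-th cusp. Set
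$$p=\frac1{2\beta+1},\qquad s_*=s_*(i,N)=\Big(\frac{\mathfrak c_iN}{I_{1/\alpha}}\Big)^{1/(\beta+1)}.$$
For $x\in M^{(i)}_N$, let $s_n$ be the depth of $\cF^nx$, let $\vartheta_n$ be the angle between its velocity and the positive $s$-axis, and let $l_n$ be the length of the next free flight. Elementary geometry gives
\begin{equation}\label{geom}
\begin{gathered}
l_n\cos\vartheta_n=s_{n+1}-s_n,\qquad l_n\sin\vartheta_n=f_i(s_n)+f_i(s_{n+1}),\\
\vartheta_{n+1}-\vartheta_n=2\arctan(\mathfrak c_is_{n+1}^{-\beta-1}).
\end{gathered}
\end{equation}
Let $N_2$ be the last $n$ with $\vartheta_n\le\pi/2$. We use the following part of \cite[Proposition 7]{LPZ}.
\begin{itemize}
\item[\textbf{(P1)}] For large $N$ we have $N_2\approx N$, $s_1\approx N^{\alpha p}$, $\vartheta_1\approx N^{-\beta p}$ and, for $1\le n\le N_2$,
$$s_n^{-\beta}\sin\vartheta_n=s_*^{-\beta}e^{O(1/n)},\qquad s_{n+1}=s_ne^{O(1/n)},\qquad \vartheta_n\approx n\,s_n^{-\beta-1}.$$
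\end{itemize}
In particular $\vartheta_{n+1}-\vartheta_n\lesssim\vartheta_n/n$, so that $\pi/2-\vartheta_{N_2}=O(1/N)$. The greatest depth reached is $s_*(1+O(1/N))$.

The leading term in the next lemma was found in \cite{LPZ}. The local estimates require a bounded error.

\begin{lemma}\label{lem:time}
On $M_N^{(i)}$ we have $\tau=\frac2\beta I_{1/\beta-1}\,s_*+O(1)$.
\end{lemma}

\begin{proof}
Let $1\le n<N_2$. By \eqref{geom} and (P1),
\begin{align*}
l_n-(s_{n+1}-s_n)&=\frac{(f_i(s_n)+f_i(s_{n+1}))\sin\vartheta_n}{1+\cos\vartheta_n}=\frac{2\mathfrak c_is_*^{-\beta}}{\beta(1+\cos\vartheta_n)}\,e^{O(1/n)},\\
\vartheta_{n+1}-\vartheta_n&=2\mathfrak c_is_*^{-\beta-1}(\sin\vartheta_n)^{-1-1/\beta}e^{O(1/n)}.
\end{align*}
Hence
$$l_n-(s_{n+1}-s_n)=\frac{s_*}\beta\int_{\vartheta_n}^{\vartheta_{n+1}}\frac{(\sin\vartheta)^{1+1/\beta}}{1+\cos\vartheta}\,d\vartheta+O\big(s_*^{-\beta}/n\big).$$
The errors add up to $O(s_*^{-\beta}\log N)=O(1)$. Extending the range of integration from $[\vartheta_1,\vartheta_{N_2}]$ to $[0,\pi/2]$ costs $O(s_*/N)=O(1)$. The integrand equals $(\sin\vartheta)^{1/\beta-1}(1-\cos\vartheta)$, so the full integral is $I_{1/\beta-1}-\beta$. Since $l_0=s_1+O(1)$ and $l_{N_2}=O(1)$, the time needed to reach the deepest collision is
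$$s_*+\frac{s_*}\beta(I_{1/\beta-1}-\beta)+O(1)=\frac{s_*}\beta I_{1/\beta-1}+O(1).$$
The reversed excursion has the same $N$, so the way back takes the same time up to $O(1)$.
\end{proof}

\begin{proposition}\label{prop:tail}
We have $\mu(R>t)=\kappa_1t^{-\alpha}(1+O(1/t))$ and $\mu(\tau>t)=\kappa_2t^{-\beta}(1+O(1/t))$ on $M$.
\end{proposition}

\begin{proof}
Since $\vartheta_n$ increases, an excursion crosses the segment at depth $s$ at most once in the inward direction. The excursions which pass depth $s$ in the $i$-th cusp therefore have measure equal to the flux through this segment, namely $4f_i(s)$. Now express the greatest depth in terms of $R$ by (P1), and in terms of $\tau$ by Lemma~\ref{lem:time}.
\end{proof}

\section{Properties of the induced dynamical system}

\subsection{Unstable curves}

Unstable curves are the homogeneous unstable curves of \cite[Section 4]{LPZ}. They are increasing graphs of bounded length in the $(r,\varphi)$ plane. The singularities and homogeneity lines cut such a curve $\gamma$ into \emph{$k$-components} $\gamma'$, for which $F^k\gamma'$ is again an unstable curve. We call $|\gamma'|/|F^k\gamma'|$ the \emph{weight} of $\gamma'$. The following facts come from \cite[Theorem 1, Section 4.3 and Appendix C]{LPZ}.
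\begin{itemize}
\item[\textbf{(P2)}] The map $F$ is ergodic and satisfies the conditions of \cite{CZ2}. In particular it is uniformly hyperbolic, has bounded distortion on components, and has absolutely continuous holonomies. Also $\inf\tau>0$. By the growth lemma, the total weight of the $k$-components of $\gamma$ is bounded uniformly in $k$ and $\gamma$, and almost every point of $\gamma$ has a local stable manifold. The time-reversed statements hold too.
\item[\textbf{(P3)}] For each $\varepsilon>0$ the homogeneity strips can be chosen so that the $1$-components of any $\gamma$ lying in $M^{(i)}_N$ have total weight $O(N^{-1-\alpha p+\varepsilon})$.
\end{itemize}
The bound (P3) is the summand in the proof of \cite[Lemma 16]{LPZ}. Foliating $M$ by unstable curves, we also have
\begin{equation}\label{fubini}
\mu(E)\lesssim\sup_\gamma|\gamma\cap E|\qquad(E\subset M).
\end{equation}

\subsection{Local estimates for the return time function}

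In this subsection $(h,a)$ is either $(R,\alpha)$ or $(\tau,\beta)$.

\begin{lemma}\label{lem:local}
Let $0<\eta<ap$. There is $C$ such that, for each $m\ge1$ and all $k_i,t_i\ge0$,
$$\mu\big(h_{k_i}\circ F^{k_1+\dots+k_{i-1}}\in[t_i,t_i+1]\ \text{ for }1\le i\le m\big)\lesssim_m\prod_{i=1}^m\jb{k_i}^{C}\jb{t_i}^{-1-\eta}.$$
\end{lemma}

\begin{proof}
If $h=R$, put $\bar h=R$. If $h=\tau$, put $\bar h=\lceil\frac2\beta I_{1/\beta-1}s_*\rceil$ on $M_N^{(i)}$ and $\bar h=1$ on $\{R=1\}$. By Lemma~\ref{lem:time}, $h-\bar h$ is bounded. The set $\{\bar h=l\}$ is a union of $O(N/l)$ cells, each with $N^\alpha\approx l^a$. By (P3),
\begin{equation}\label{onestep}
\text{the $1$-components of $\gamma$ in $\{\bar h=l\}$ have total weight }O(l^{-1-\eta}).
\end{equation}
Let $\zeta_k(j)$ be the supremum over $\gamma$ of the total weight of the $k$-components on which $\bar h_k=j$. By (P2), $\zeta_k(j)\lesssim1$. Put $Z_k=\max_{k'\le k}\sum_j\zeta_{k'}(j)$, so that $Z_0=1$.

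If $\bar h_k=j$, then $l:=\bar h\circ F^i\ge j/k$ for some $i<k$. By bounded distortion, the weight of the component is comparable to the product of three weights: those of the first $i$ steps, of the next step, and of the last $k-i-1$ steps. Fix the $i$-component, on which $\bar h_i$ has some value $j'$. Summing over the remaining steps gives at most a constant times
$$\sum_{l\ge j/k}l^{-1-\eta}\,\zeta_{k-i-1}(j-j'-l)\le(j/k)^{-1-\eta}Z_{k-1}.$$
Summing over the $i$-components and over $i$, we get
\begin{equation}\label{boot}
\zeta_k(j)\lesssim k^{2+\eta}j^{-1-\eta}Z_{k-1}.
\end{equation}
By induction $Z_k<\infty$. Use the bound $\zeta\lesssim1$ for $j\le B$, and \eqref{boot} for $j>B$. This gives $Z_k\le CB+Ck^{2+\eta}B^{-\eta}Z_k$. Choosing $B=(2Ck^{2+\eta})^{1/\eta}$ we find $Z_k\le2CB$. So $Z_k$ grows at most polynomially, and \eqref{boot} yields $\zeta_k(j)\lesssim k^Cj^{-1-\eta}$.

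The length of a component is at most a constant times its weight. By \eqref{fubini} and bounded distortion, the measure of the set on which the $m$ consecutive sums of $\bar h$ equal $j_1,\dots,j_m$ is therefore $O(\prod_i\zeta_{k_i}(j_i))$. It remains to sum over $j_i=t_i+O(\jb{k_i})$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $\delta=ap/(1+a)$. If $\eta<ap$ is close enough to $ap$, then
\begin{equation}\label{cond}
(a-\eta)(1-2a)<2a\delta .
\end{equation}
Moreover $\mu(h>t,\ h\circ F^k>t^{1-\delta})\lesssim t^{-a-\delta}$, uniformly in $k\ne0$.
\end{lemma}

\begin{proof}
We have $1-p=2\beta p$. So at $\eta=ap$, \eqref{cond} reads $(1-a-2a^2)\beta<a$. This is clear if $a\ge1/2$. Otherwise it follows from $\beta\le a/(1-a)$, which holds in both cases.

Suppose $R(x)=N$ is large. The first flight of $x$ is within $O(s_1^{-\beta})$ of the axis at depths $s_1/2$ and $s_1$, hence along its whole length. By (P1) and (h2), the set $\{h>t\}$ lies in $\mathcal J$ balls of radius $O(t^{-a\beta p})$, centered at non-grazing points. By time reversal the same is true of its image under $F$. Put $a_1=\eta+a\beta p$. Together with \eqref{onestep}, the bound on the image gives $|\gamma\cap\{h>t'\}|\lesssim t'^{-a_1}$ for every $\gamma$.

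For $k\ge1$, the $k$-components of $\gamma$ meeting $\{h>t\}$ have total weight $O(t^{-\eta})$, by \eqref{onestep} and (P2). Hence
$$|\gamma\cap\{h>t,\ h\circ F^k>t'\}|\lesssim t^{-\eta}t'^{-a_1}.$$
Foliating the balls by unstable segments, we obtain $\mu(h>t,\,h\circ F^k>t')\lesssim(tt')^{-a_1}$. By invariance this also holds for $k\le-1$. At $\eta=ap$ we have $a_1=a(1+p)/2<a$, so $a_1(2-\delta)>a+ap-a\delta=a+\delta$. The inequality persists for $\eta$ near $ap$.
\end{proof}

\subsection{The tower and the temporal distance}\label{sec:tower}

Let $\Omega$ be the two-sided full shift on a countable alphabet, with shift map $S$. Write $\omega=(\omega^-,\omega^+)$, where $\omega^+=(\omega_j)_{j\ge0}$, and write $\omega\sim_n\omega'$ if $\omega_j=\omega'_j$ for $|j|\le n$. A function is \emph{regular} if it varies by $O(\theta^n)$ whenever $\omega\sim_n\omega'$, $n\ge0$. Here $\theta<1$ is fixed, and may be increased when convenient.

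An invariant probability $\PP$ is \emph{Gibbs} if the logarithm of $g(\omega^+)=\PP(\omega_0\mid\omega_1,\omega_2,\dots)$ is regular. Multiplying these conditional probabilities shows that $\PP$ has a density with respect to the product $\PP^-\otimes\PP^+$ of its marginals which is bounded above and below, and regular in $\omega^+$.

A \emph{tower} is a space $\Delta=\{(\omega,\ell):0\le\ell<\sigma(\omega_0)\}$, where $\PP$ is Gibbs and $\sigma$ has exponential tails. It carries the map $F(\omega,\ell)=(\omega,\ell+1)$, with $(\omega,\sigma)=(S\omega,0)$, and a measure $\mu$ proportional to $\PP\times\text{counting}$. We identify $\omega$ with $(\omega,0)$. Let $\cH$ be the Banach space of bounded functions on $\Delta$ which are regular uniformly in $\ell$.

A \emph{roof} is a function $h$ on $\Delta$ with $\inf h>0$, whose sums $h_\ell(\omega)$, $0\le\ell\le\sigma$, are uniformly regular. Put $T^0=h_\sigma$. The \emph{temporal distance} of $h$ is the random variable
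\begin{multline*}
\cD=\sum_{j\in\Z}\Big[T^0\circ S^j(\omega^-,\omega^+)-T^0\circ S^j(\omega^-,\tilde\omega^+)\\
-T^0\circ S^j(\tilde\omega^-,\omega^+)+T^0\circ S^j(\tilde\omega^-,\tilde\omega^+)\Big],
\end{multline*}
where the four half-sequences are independent, with laws $\PP^\pm$.

Under (P2), Young's construction applies to the induced billiard map \cite{Y,C,CZ1,CZ2}. After passing to the natural extension, it gives the following.
\begin{itemize}
\item[\textbf{(P4)}] There are a tower and a measure-preserving semiconjugacy $\pi:\Delta\to M$. The point $\pi(\omega)$ is the unique intersection of an unstable manifold $\gamma^u(\omega^-)$ and a stable manifold $\gamma^s(\omega^+)$. These curves lie in a small disc, and two curves of one family are equal or disjoint. Suppose $\omega\sim_n\omega'$, and join $\pi\omega$ to $\pi\omega'$ by one arc of each family. Then $F^\ell$ is smooth on these arcs, with images of length $O(\theta^n)$, for $0\le\ell\le\sigma$, and also for $\ell=-1$ if $n\ge1$.
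\end{itemize}
We lift functions from $M$ to $\Delta$ without changing notation. The function $R$ is a roof, and it depends only on $(\omega_0,\ell)$.

\begin{lemma}\label{lem:area}
The function $\tau$ is a roof, and the law of its temporal distance is absolutely continuous.
\end{lemma}

\begin{proof}
Let $\Lambda=\sin\varphi\,dr$. The first variation of length gives $d\tau_\ell=\pm((F^\ell)^*\Lambda-\Lambda)$ wherever $F^\ell$ is smooth. With (P4), this shows that $\tau$ is a roof.

Apply the same identity with $\ell\to+\infty$ on stable arcs and $\ell\to-\infty$ on unstable arcs. We get $\cD=\pm\oint\Lambda$, taken around the quadrilateral bounded by the four leaves. This is the classical fact that $\cD$ is the signed $\mu$-area of that quadrilateral \cite[Chapter 6]{CM}.

The leaves of each family are linearly ordered. Fix $\omega^-,\tilde\omega^-,\omega^+$, and let $m$ be the $\PP^-$-measure of the closed order interval between $\gamma^u(\omega^-)$ and $\gamma^u(\tilde\omega^-)$. Then $m>0$ almost surely. The variable $\cD$ is monotone in $\gamma^s(\tilde\omega^+)$. Over a closed order interval $J$ of stable leaves it changes by the area of a quadrilateral. This area is $\gtrsim m\,\PP^+(J)$, because $\pi_*\PP\lesssim\mu$ and $\PP\approx\PP^-\otimes\PP^+$. So the conditional law of $\cD$ has density $O(1/m)$.
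\end{proof}

\subsection{Aperiodicity of the collision map}

All but finitely many tangent lines of a wall meet $\partial Q$ transversally in both directions. Fix a short arc of grazing collisions whose previous and next collisions are transversal. We take $\widehat s$ so large that all three collisions are in $M$.

\begin{lemma}\label{lem:aper}
Let $|z|=1$, and let $f\ne0$ be a bounded measurable function on $M$ with $f\circ F=z^Rf$ almost everywhere. Then $z=1$.
\end{lemma}

\begin{proof}
By ergodicity $|f|$ is constant. We begin with Hopf's argument. By the theorems of Lusin and Birkhoff, there is an invariant set $M'$ of full measure whose forward and backward orbits spend more than half of their time in a compact set on which $f$ is continuous. If $x,y\in M'$ lie on one local stable manifold, then $R_n(x)=R_n(y)$. Hence $|f(x)-f(y)|=|f(F^nx)-f(F^ny)|$ for all $n\ge0$, and the right side has lower limit $0$. So $f|_{M'}$ is constant on local stable manifolds, and likewise on local unstable ones.

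The collisions just before the chosen arc form a stable curve $\Gamma^-$, and those just after it form an unstable curve $\Gamma^+$. By (P2), for almost every grazing orbit through the arc, its points $y^\pm\in\Gamma^\pm$ have the following properties. The point $y^-$ has a local unstable manifold $\gamma$, almost all of which lies in $M'$. For some $\varepsilon>0$, the point $y^+$ is a density point in $\Gamma^+$ of the points whose stable manifolds extend a distance $\varepsilon$ on both sides.

The point $y^-$ divides $\gamma$ into an arc $\gamma_1$ which misses the grazed wall and an arc $\gamma_2$ which hits it. Both bundles of rays then travel on the side of the grazing ray away from that wall. So $F\gamma_1$ and $F^2\gamma_2$ are increasing curves which leave $y^+$ with $r$ moving in the same direction. Stable manifolds are decreasing curves. Hence those through a subset of $\Gamma^+$ of positive length, close to $y^+$ on that side, cross both $F\gamma_1$ and $F^2\gamma_2$. By absolute continuity, one of them crosses both at points of $M'$. Thus $zf|_\gamma=z^2f|_\gamma$.
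\end{proof}

\part{Proofs of the mixing theorems}

In Section~\ref{sec:gen} we prove a renewal theorem for an abstract tower. It is applied to the map in Section~\ref{sec:map} and to the flow in Section~\ref{sec:flow}.

\section{A general renewal theorem for invertible towers}\label{sec:gen}

\begin{hypothesis}\label{hyp}
Let $h$ be a roof on a tower $(\Delta,F,\mu)$. Let $a,\kappa>0$, and let $\eta,\delta\in(0,\min(a,1))$ satisfy \eqref{cond}. Assume:
\begin{itemize}
\item[(A)] $\mu(h>t)=\kappa t^{-a}+O(t^{-a-\delta})$;
\item[(B)] $\mu(h>t,\ h\circ F^k>t^{1-\delta})\lesssim t^{-a-\delta}$ uniformly in $k\neq0$;
\item[(C)] the conclusion of Lemma~\ref{lem:local} holds.
\end{itemize}
Let $V(x,u)$ and $W(x,u)$ be Schwartz functions of $u\in\R$ with values in $\cH$. Assume one of the following:
\begin{itemize}
\item[(D)] the temporal distance has an absolutely continuous law;
\item[(D$'$)] $T^0$ depends only on $\omega_0$, its values are integers with greatest common divisor $d$, and the Fourier transform of $V$ in $u$ has compact support in $(-2\pi/d,2\pi/d)$.
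\end{itemize}
\end{hypothesis}

Set $[V]=\iint V\,du\,d\mu$ and
$$C(t)=\sum_{n\in\Z}\int_\Delta\int_\R V(x,u)\,W\big(F^nx,\,u+t-h_n(x)\big)\,du\,d\mu(x).$$
Let $U(t)=0$ for $t\le0$, and for $t>0$ let
$$U(t)=\begin{cases}
\dfrac{\sin\pi a}{\pi\kappa}\,t^{a-1}&\text{if }a<1,\\[8pt]
\dfrac1\kappa\displaystyle\int_0^1\frac{(\lambda t)^{-x}}{\Gamma(1-x)}\,dx&\text{if }a=1,\\[10pt]
\dfrac1{\mu(h)}+\dfrac{\kappa\,t^{1-a}}{(a-1)\mu(h)^2}&\text{if }a>1.
\end{cases}$$
The constant $\lambda>0$ is specified in Section~\ref{sec:low}.

\begin{theorem}\label{thm:gen}
Under Hypothesis~\ref{hyp} there is $\xi=\xi(a,\eta,\delta)>0$ such that, as $t\to+\infty$,
$$C(t)=[V][W]\,U(t)+O(t^{-|1-a|-\xi}).$$
If $a>1$ and $[V][W]=0$, then $C(t)=O(t^{-a+\varepsilon})$ for every $\varepsilon>0$.
\end{theorem}

The statement is unchanged when $\mu$ is multiplied by a constant, so we take $\mu=\PP\times\text{counting}$. Since \eqref{cond} is strict, we may decrease $\eta$ and $\delta$ slightly to absorb powers of $\log t$. We do so without further comment.

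\subsection{Convolution norms}

Fix $a'<a$ close to $a$, so that $a'>\eta$, $a'+\eta>a$, and $a'>1$ if $a>1$. Put $q_0=\max(1+\eta,a')$. For a function $H(b)=\int e^{-ibt}\check H(t)\,dt$ with values in a Banach space, define
$$|H|_1=\int\|\check H\|,\qquad [H]_q=\sup_t|t|^q\|\check H(t)\|,\qquad
\|H\|_\cK=\sup_t\jb t^{q_0}\|\check H(t)\|+\int\jb t^{a'}\|\check H\|.$$
For $a>1$ we also use $\|H\|_{\cK'}=\sup_t\jb t^{a'}\|\check H(t)\|$. In a $k$-fold convolution evaluated at $t$, some variable has size at least $|t|/k$. So each of these norms satisfies
\begin{equation}\label{tame}
\|H_1\cdots H_k\|\le k^{C}\sum_i\|H_i\|\prod_{j\ne i}|H_j|_1 .
\end{equation}
In particular $\|\sum_{k\ge1}H^k\|\lesssim\|H\|$ whenever $|H|_1\le1/2$.

Let $\psi$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $r\le1$ and $b_0\in\R$, put $H_r(b)=\psi\big(\frac{b-b_0}r\big)(H(b)-H(b_0))$. Then
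\begin{equation}\label{cut}
\|\check H_r(t)\|\lesssim r^{1+\eta}\jb{rt}^{-1-\eta}\sup_s\jb s^{1+\eta}\|\check H(s)\|,
\qquad \|H_r\|_\cK\lesssim r^{-q_0}\|H\|_\cK .
\end{equation}
The second bound follows from \eqref{tame}. For the first we may assume $b_0=0$, so that
$$\check H_r(t)=\int r\big(\check\psi(r(t-s))-\check\psi(rt)\big)\check H(s)\,ds.$$
For $|s|\le1/r$ the kernel is $O(r^2|s|\jb{rt}^{-2})$, and for $|s|>1/r$ we estimate its two terms separately. The same proof works with any smooth compactly supported cutoff.

\subsection{The time between visits to the base}

By Sinai's lemma, $T^0=T+\chi\circ S-\chi$, where $\chi$ is bounded, $T$ and $\chi$ are regular, and $T$ depends only on $\omega^+$. Birkhoff sums of $T$ and $\sigma$ are taken with respect to $S$.

\begin{lemma}\label{lem:T}
We have $\PP(T>t)=\kappa t^{-a}+O(t^{-a-\delta})$.
\end{lemma}

\begin{proof}
It suffices to treat $T^0$. Let $K=\log^2t$ and $N(y)=\#\{\ell<\sigma:h(\omega,\ell)>y\}$, so that $\E N(y)=\mu(h>y)$. The event $\{\sigma>K\}$ contributes less than any power of $t$, even with the weight $\sigma$. Consider the event that $\sigma\le K$ and that two distinct levels have $h>t/K$ and $h>(t/K)^{1-\delta}$ respectively. By (B), its probability is $O(K^Ct^{-a-\delta})$, and on it $N\le K$. Outside these two events,
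$$N(t)\le\one_{\{T^0>t\}}\le N(t-Kt^{1-\delta}).$$
Take expectations and use (A).
\end{proof}

All the incomplete returns that occur below are controlled by the measure
$$\mathfrak m(J)=\sum_{n\ge0}\theta^n\,\E\,\#\big\{(i,j):\ 0\le i<\sigma,\ i\le j\le\sigma_{n+1},\ h_j(\omega)-h_i(\omega)\in J\big\}.$$
The pairs with $j-i=k$ contribute $O(\mu(h_k\in J))$. They also contribute $O(e^{-c\sqrt k})$, since $\sigma_{n+1}\ge k$ forces $n+1\ge\sqrt k$ or $\sigma\circ S^m\ge\sqrt k$ for some $m\le n$. We use the first bound for $k\le\log^4t$ and the second otherwise. By (C) and (A),
$$\mathfrak m([t,t+1])\lesssim t^{-1-\eta},\qquad\mathfrak m([t,\infty))\lesssim t^{-a}\log^Ct .$$
Therefore, for large $A$, the function $\mathfrak p=\mathfrak m*\jb\cdot^{-A}$ has its Fourier transform in $\cK$.

\subsection{Reduction to a renewal operator}

Let $\cB$ be the space of bounded regular functions of $\omega^+$, with norm $\|f\|_\infty+|f|_\theta$. Integrals of such functions are taken against $\PP^+$. Define
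$$\cL_bf(\omega^+)=\sum_{S\omega'=\omega^+}g(\omega')e^{-ibT(\omega')}f(\omega').$$
We use the standard properties of these operators \cite{AD}. They have essential spectral radius less than $1$, the iterates $\cL_0^nf$ converge exponentially to $\Pi f:=\int f$, and
\begin{equation}\label{LY}
\|\cL_bf\|_\infty\le\|f\|_\infty,\qquad|\cL_bf|_\theta\le\theta|f|_\theta+C\jb b\|f\|_\infty .
\end{equation}
The inverse transform of $\psi(b-b_0)\cL_b$ is obtained by replacing $e^{-ibT}$ with $e^{ib_0(t-T)}\check\psi(t-T)$. Estimating it branch by branch gives norm $O(\jb{b_0}\mathfrak p(t))$. Thus
\begin{equation}\label{LK}
\|\psi(\cdot-b_0)\cL\|_\cK\lesssim\jb{b_0}.
\end{equation}

\begin{lemma}\label{lem:dolg}
Let $r_0>0$. Under (D), $\|(I-\cL_b)^{-1}\|\lesssim\jb b^2$ for $|b|\ge r_0$. Under (D$'$), $I-\cL_b$ is invertible for $0<|b|<2\pi/d$.
\end{lemma}

The proof is in Appendix~\ref{app}. Theorem~\ref{thm:gen} will follow from the next statement, which is proved in Sections~\ref{sec:high} and~\ref{sec:low}.

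\begin{proposition}\label{prop:core}
Let $X_b\in\cB$ and $Y_b\in\cB^*$ satisfy, for all $A$ and $b_0$,
$$\|\psi(\cdot-b_0)X\|_\cK\lesssim_A\jb{b_0}^{-A},\qquad\|\psi(\cdot-b_0)Y\|_\cK\lesssim1 .$$
Under (D$'$), assume that $X$ has compact support in $(-2\pi/d,2\pi/d)$. Let $D(t)$ be a bounded continuous function which tends to $0$ at $-\infty$, and whose Fourier transform on $\R\setminus\{0\}$ is $Y_b(I-\cL_b)^{-1}X_b$. Then $D$ satisfies the conclusions of Theorem~\ref{thm:gen}, with $[V][W]$ replaced by $n_0=Y_0(1)\int X_0$. The constants depend on $X$ and $Y$ only through the stated bounds and support.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Set $V^\sharp(\omega,u)=\sum_{\ell<\sigma}V\big((\omega,\ell),u-h_\ell(\omega)-\chi(\omega)\big)$, and define $W^\sharp$ likewise. Grouping the levels of the tower gives
$$C(t)=\sum_{n\in\Z}\E\int V^\sharp(\omega,u)\,W^\sharp(S^n\omega,u+t-T_n(\omega))\,du.$$
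The $u$-derivatives of $V^\sharp$ and $W^\sharp$ are bounded by constants times $\sum_{\ell<\sigma}\jb{u-h_\ell(\omega)}^{-A}$. Their variation for $\omega\sim_n\omega'$ obeys the same bound with an extra factor $\theta^n$.

We remove the dependence on the past by telescoping, as in \cite{BBM}. Let $\omega^{[k]}$ be $\omega$ with all coordinates $j<-k$ replaced by a fixed symbol. Put $W^{(0)}(\omega,\cdot)=W^\sharp(\omega^{[0]},\cdot)$ and $W^{(k)}(\omega,\cdot)=W^\sharp(\omega^{[k]},\cdot)-W^\sharp(\omega^{[k-1]},\cdot)$. Let $C_{n,k}$ be the $n$-th term above with $W^{(k)}$ in place of $W^\sharp$.

Since $\inf h>0$, we have $\sum_n|C_{n,k}(t)|\lesssim\theta^k$. The terms with $n<0$ contribute $O(t^{1-A})$ as $t\to+\infty$, and those with $n>0$ contribute $O(|t|^{1-A})$ as $t\to-\infty$. The terms with $0\le n\le k$ contribute $O(\mathfrak p(t)+\mathfrak p(-t))=O(\jb t^{-q_0})$. It remains to study $D=\sum_k\sum_{n>k}C_{n,k}$, which is bounded and continuous and vanishes at $-\infty$.

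Define functions of $\omega^+$ by
$$\check X(t)=\E\big[V^\sharp\big(S^{-1}\omega,\,T(S^{-1}\omega)-t\big)\,\big|\,\omega^+\big],\qquad
\check Y^{(k)}(t)=W^{(k)}(S^k\omega,\,t-T_k(\omega)),$$
and let $Y=\sum_kY^{(k)}$, viewed in $L^1(\PP^+)\subset\cB^*$. The conditional expectation is an integral against $\PP^-$ with a bounded regular density. So every $t$-derivative of $\check X$ is $O(\mathfrak p(t))$ in $\cB$, and $\check Y$ is $O(\mathfrak p(t))$ in $L^1$. After integration by parts, these are the bounds required in Proposition~\ref{prop:core}. The support condition is inherited from $V$.

By the duality between $\cL_0$ and $S$, the transform of $C_{n,k}$ for $n>k$ is $Y_b^{(k)}\cL_b^{n-k-1}X_b$. For $z<1$, the function $\sum_k\sum_{n>k}z^{n-k-1}C_{n,k}$ thus has transform $Y_b(I-z\cL_b)^{-1}X_b$. Let $z\uparrow1$. The functions converge boundedly to $D$. By Lemma~\ref{lem:dolg}, their transforms converge locally uniformly on $\R\setminus\{0\}$. Finally $\int X_0=[V]$ and $Y_0(1)=[W]$, so Proposition~\ref{prop:core} applies.
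\end{proof}

\subsection{Frequencies away from zero}\label{sec:high}

Let $r_0>0$ be small and $\psi_0(b)=\psi(b/r_0)$. We claim that $(1-\psi_0)\widehat D\in\cK$.

Take $b_0$ in the support of $(1-\psi_0)X$. Put $K=(I-\cL_{b_0})^{-1}$, $H=\psi(\cdot-b_0)\cL$ and $r=c\jb{b_0}^{-3/\eta}$. By \eqref{cut}, \eqref{LK} and Lemma~\ref{lem:dolg}, $|KH_r|_1\le1/2$ if $c$ is small. For $|b-b_0|\le r$ we then have
$$(I-\cL_b)^{-1}=K+\sum_{k\ge1}(KH_r(b))^kK,$$
and by \eqref{tame} the series has $\cK$-norm polynomial in $\jb{b_0}$. Use a partition of unity subordinate to these intervals. On each unit interval it has polynomially many elements, of polynomial $\cK$-norm. The rapid decay of $X$ proves the claim.

\subsection{Low frequencies}\label{sec:low}

We say that a function is \emph{locally} in a space if it agrees near $0$ with an element of that space. Let $E_b=\cL_b-\cL_0$ and $A_b=(I-\cL_b+\Pi)^{-1}$. The operator $A_0$ exists, with $A_01=1$ and $\Pi A_0=\Pi$. By the Neumann series argument above, $A$ is locally in $\cK$. The inversion formula for a rank one perturbation gives
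$$\widehat D(b)=Y_bA_bX_b+\frac{\mathsf n(b)}{\mathsf d(b)},\qquad
\mathsf n(b)=(Y_bA_b1)\int A_bX_b,\qquad\mathsf d(b)=1-\int A_b1 .$$
The first term and $\mathsf n$ are locally in $\cK$, and $\mathsf n(0)=n_0$. Terms in $\cK$ contribute $O(\jb t^{-q_0})$ to $D$, so only $\psi_0\mathsf n/\mathsf d$ matters.

Let $G(t)=\PP(T>t)-\one_{\{t<0\}}$, which vanishes near $-\infty$. Then $ib\widehat G(b)=\E(1-e^{-ibT})=-\int E_b1$. From $A_b=A_0+A_0E_bA_0+A_0E_bA_bE_bA_0$ we obtain
\begin{equation}\label{den}
\mathsf d(b)=ib\,\widehat G(b)-\int E_bA_bE_b1 .
\end{equation}

In each case below we construct a tempered function which vanishes at $-\infty$ and has the same transform as $D$ on $\R\setminus\{0\}$. The difference from $D$ is a polynomial vanishing at $-\infty$. So that function is $D$.

\subsubsection{The case $a>1$}

If $H\in\cK$, then $(H(b)-H(0))/(ib)$ is the transform of a tail integral of $\check H$, and so lies in $\cK'$. Hence near $0$,
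$$\mathsf n=n_0+ibH_1,\qquad\mathsf d=ib(\widehat G+ibH_2),\qquad H_1,H_2\in\cK'.$$
Also $\widehat G\in\cK'$ and $\widehat G(0)=\E T=\mu(h)$. For every integrable $\check H$ we have $|H_r|_1\to0$ as $r\to0$. So by \eqref{tame}, the reciprocal of an element of $\cK'$ which is non-zero at $0$ is locally in $\cK'$. It follows that
$$\frac{\mathsf n}{\mathsf d}-\frac{n_0}{ib\widehat G}=\frac{H_1\widehat G-n_0H_2}{\widehat G(\widehat G+ibH_2)}$$
is locally in $\cK'$ and contributes $O(\jb t^{-a'})$. This settles the case $n_0=0$.

Let $G_2(t)=\int_t^\infty G-\mu(h)\one_{\{t<0\}}$, and let $z(t)=O(\jb t^{-a'})$ be the function with transform $\psi_0/\widehat G$. Since $ib\widehat G_2=\mu(h)-\widehat G$, the function
$$\mu(h)^{-1}\big(\one_{(0,\infty)}*\check\psi_0+G_2*z\big)$$
has transform $\psi_0/(ib\widehat G)$ on $\R\setminus\{0\}$. It vanishes at $-\infty$. Its first convolution tends to $1$ faster than any power as $t\to+\infty$.

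By Lemma~\ref{lem:T}, $G_2(t)=\frac\kappa{a-1}t^{1-a}(1+O(t^{-\delta}))$. Split $\int G_2(t-s)z(s)\,ds$ into three ranges.
\begin{itemize}
\item The range $|s|\le\sqrt t$ gives $\frac{\kappa}{(a-1)\mu(h)}t^{1-a}(1+O(t^{-\xi}))$, because $\int z=1/\mu(h)$.
\item The range $|s|>\sqrt t$, $s\le t/2$ gives $O(t^{1-a-(a'-1)/2})$.
\item The range $s>t/2$ gives $O(t^{-a'}(1+t^{2-a})\log t)$.
\end{itemize}
This proves Proposition~\ref{prop:core} for $a>1$.

\subsubsection{The case $a\le1$}

If $a<1$, we may assume that $a+\delta<1$. Indeed this is automatic for $a<1/2$, and for $a\ge1/2$ condition \eqref{cond} holds for every $\delta>0$. Put
$$\xi_0=\begin{cases}2a\delta-(1-2a)(a-\eta)&\text{if }a<1/2,\\ \delta&\text{if }a\ge1/2,\end{cases}
\qquad\xi_1=\min(\xi_0,\ a\delta,\ a'+\eta-a).$$
By \eqref{cond}, $\xi_1>0$. Fix $0<\xi<\xi_1$ and $q=1-a+\xi<1$.

Write $H=O_r(y)$ if, on $\{r/2\le|b|\le2r\}$, the function $H$ agrees with a function $H'$ satisfying $|H'|_1+r^{q-1}[H']_q\lesssim y$. By \eqref{tame} these bounds can be multiplied, and $(1+O_r(y))^{-1}=1+O_r(y)$ for small $y$. A smooth function whose $j$-th derivative is $O(y\,r^{-j})$ for $|b|\approx r$, for every $j$, is $O_r(y)$. For $b\neq0$,
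$$\widehat U(b)=\frac1{\kappa\Gamma(1-a)(ib)^a}\quad(a<1),\qquad
\widehat U(b)=\frac{1-ib/\lambda}{\kappa\,ib\log(\lambda/(ib))}\quad(a=1).$$
So $\widehat U=O_r(r^{-a})$ in both cases.

By \eqref{cut}, $\mathsf n=n_0+O_r(r^\eta)$, $A=O_r(1)$ and $E=O_r(r^\eta)$. The localization of $E$ at scale $r$ has the better $|\cdot|_1$-norm $O(\int\min(1,r|s|)\mathfrak p(s)\,ds)=O(r^{a'})$. Hence \eqref{tame} gives
\begin{equation}\label{second}
\int E_bA_bE_b1=O_r(r^{a'+\eta}).
\end{equation}
The key estimate is
\begin{equation}\label{first}
\mathsf e(b):=ib\,\widehat G(b)-1/\widehat U(b)=O_r(r^{a+\xi_1}).
\end{equation}

\emph{Proof of \eqref{first} for $a<1$.} Let $e_r(t)$ be the inverse transform of $\mathsf e$ times a smooth cutoff to $|b|\approx r$. On one hand, $\mathsf e/(ib)$ is the transform of $G-\kappa t^{-a}\one_{\{t>0\}}$, which is $O(|t|^{-a-\delta})$ by Lemma~\ref{lem:T}. Convolving this with the derivative of the cutoff kernel gives
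\begin{equation}\label{e1}
|e_r(t)|\lesssim r^{1+a+\delta}\jb{rt}^{-a-\delta}.
\end{equation}
On the other hand, $\mathsf e=-\int E_b1-1/\widehat U$. So \eqref{cut} and $\eta\le a$ give
\begin{equation}\label{e2}
|e_r(t)|\lesssim r^{1+\eta}\jb{rt}^{-1-\eta}.
\end{equation}
Take the geometric mean of \eqref{e1} and \eqref{e2}, with weight $\min(2a,1)$ on the first. The result is
$$|e_r(t)|\lesssim r^{1+a+\xi_0}\jb{rt}^{-(1-a+\xi_0)},\qquad\text{so that}\qquad r^{q-1}|t|^q|e_r(t)|\lesssim r^{a+\xi_0}.$$
For the $L^1$ norm, put $L=r^{-1/(1-\delta)}$. By \eqref{e1}, $\int_{|t|\le L}|e_r|\lesssim rL^{1-a-\delta}=L^{-a}$. Since $\mathsf e=1-\E e^{-ibT}-1/\widehat U$, we also have
$$\int_{|t|>L}|e_r|\lesssim\PP(|T|>L/2)+(rL)^{-A}\lesssim L^{-a}$$
for large $A$. Finally $L^{-a}\le r^{a+a\delta}$.

\emph{Proof of \eqref{first} for $a=1$.} Write $G=\kappa t^{-1}\one_{\{t>1\}}+G_0$, where $G_0=O(\jb t^{-1-\delta})$. The transform of $t^{-1}\one_{\{t>1\}}$ is $-\log(ib)-\gamma_E$ plus an entire function vanishing at $0$, where $\gamma_E$ is Euler's constant. Define $\lambda$ by $\log\lambda=\kappa^{-1}\int G_0-\gamma_E$. Then
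$$\mathsf e=ib\,(\widehat G_0(b)-\widehat G_0(0))+O_r(r^2|\log r|).$$
This is $O_r(r^{1+\delta})$, by \eqref{cut} with $\delta$ in place of $\eta$.

\medskip
By \eqref{den}, \eqref{second} and \eqref{first}, $\mathsf d\,\widehat U=1+O_r(r^{\xi_1})$. Therefore
$$\mathsf n/\mathsf d-n_0\widehat U=O_r(r^{\xi_1-a})\qquad(r\le r_0).$$
Multiply by $\psi(b/r)-\psi(2b/r)$ for $r=2^{-j}r_0$, $j\ge0$. The $[\cdot]_q$-norm of the product is $O(r^{1-q+\xi_1-a})=O(r^{\xi_1-\xi})$, which is summable in $j$. So on $\R\setminus\{0\}$, the function $\psi_0(\mathsf n/\mathsf d-n_0\widehat U)$ is the transform of a locally integrable function which is $O(|t|^{-q})$. We conclude that
$$D(t)=n_0(\check\psi_0*U)(t)+O(|t|^{-q}).$$
Since $U'(t)=O(t^{a-2})$ and $\int\check\psi_0=1$, we have $\check\psi_0*U=U+O(t^{a-2})$. This completes the proof of Proposition~\ref{prop:core}.\qed

\subsection{Correlations of higher order}

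For functions $V_j$ on $\Omega\times\R$, put
$$\mathcal C(V_0,\dots,V_k)=\sum_{n_1,\dots,n_k\in\Z}\E\int V_0(\omega,u)\prod_{j=1}^kV_j\big(S^{n_j}\omega,\,u+t_1+\dots+t_j-T_{n_j}(\omega)\big)\,du .$$

\begin{proposition}\label{prop:multi}
Assume (A)--(D). Let $V_0,\dots,V_k\in C_c^\infty(\R;\cH)$ be non-negative. As $\min_jt_j\to\infty$,
$$\frac{\mathcal C(V_0^\sharp,\dots,V_k^\sharp)}{U(t_1)\cdots U(t_k)}\longrightarrow[V_0]\cdots[V_k].$$
\end{proposition}

\begin{proof}
\emph{Step 1: functions of the future.} Let $V\in C_c^\infty(\R;\cB)$. The function
$$D_V(\omega^+,t)=\sum_{n\ge0}\cL_0^n\big[V(\cdot,T_n-t)\big](\omega^+)$$
is a conditional expectation of a bounded number of bounded terms, and it vanishes for $t$ near $-\infty$. Proposition~\ref{prop:core} applies to it, with $X_b=\widehat V(\cdot,-b)$ and with $Y_b$ equal to evaluation at $\omega^+$. Hence, uniformly in $\omega^+$,
\begin{equation}\label{unif}
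D_V(\omega^+,t)=U(t)\Big(\E\int V\,du+o(1)\Big).
\end{equation}
Now let $V_0,\dots,V_k\in C_c^\infty(\R;\cB)$ be non-negative. For large gaps only $0<n_1<\dots<n_k$ contribute to $\mathcal C$. By duality, $\mathcal C(V_0,\dots,V_k)=\mathcal C(\widetilde V_1,V_2,\dots,V_k)$, where the gaps on the right are $t_2,\dots,t_k$ and $\widetilde V_1(\omega,u)=V_1(\omega,u)D_{V_0}(\omega^+,t_1-u)$. By \eqref{unif}, positivity and induction, the asymptotic formula holds for such functions.

\emph{Step 2: an upper bound.} Fix $B,L\ge0$. For an event $E$ depending only on $\omega_{-L},\dots,\omega_L$, put $K_E(\omega,u)=\one_E(\omega)\,\#\{\ell<\sigma:|u-h_\ell(\omega)|\le B\}$. We claim that for some $c>0$ and all large gaps,
\begin{equation}\label{upper}
\mathcal C(K_{E_0},\dots,K_{E_k})\lesssim_{B,L}\min_j\PP(E_j)^c\prod_{j=1}^kU(t_j).
\end{equation}
Up to a constant, the left side is bounded by the expected number of choices of $k+1$ points on the tower orbit of $\omega$ such that the first lies above $\omega$, the $j$-th lies above some $S^{n_j}\omega\in E_j$, and the successive $h$-durations are $t_j+O(1)$.

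Merge overlapping windows $[n_j-L,n_j+L]$ into clusters. There are finitely many possible shapes for the clusters, so fix one. Consecutive clusters are separated by free words of arbitrary length. By the Gibbs property, the probability of a concatenation of boundedly many words is comparable to the product of their probabilities. By regularity, the duration of an orbit segment is determined up to $O(1)$ by the symbols it passes through. So clusters and free words can be estimated separately.

By \eqref{unif}, the free words of duration $s+O(1)$ have total probability $O(U(\max(s,1)))$. A cluster with $m$ chosen points is cut by them into $m+1$ pieces. Consider the expected number of choices for which these have durations $s_i+O(1)$. The number of $F$-steps in a cluster has exponential tails. Truncating it at $\log^2(2+\max s_i)$ and using (C), we bound this expectation by $O(\prod_i\jb{s_i}^{-1-\eta})$. By the Cauchy--Schwarz inequality it is also $O(\PP(E_j)^{1/2})$, for each $j$ in the cluster. Interpolating, it is $O(\PP(E_j)^c\prod_i\jb{s_i}^{-1-\eta/2})$.

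Each gap $t_j$ is either one piece, or the sum of a piece, a free word and a piece. Both $\jb t^{-1-\eta/2}$ and its convolution with $U$ are $O(U(t))$ at infinity. The first and last pieces are summed freely. This proves \eqref{upper}.

\emph{Step 3: approximation.} Let $E$ be the event that one of $\omega_{-L},\dots,\omega_L$ lies outside a given finite set of symbols. Put $V_j'(\omega,u)=\one_{E^c}(\omega)V_j^\sharp(\omega^{[L]},u)$. For a fixed $B$ we have $V^\sharp_j,V_j'\lesssim K_\Omega$ and $|V_j^\sharp-V_j'|\lesssim\theta^LK_\Omega+K_E$. We apply \eqref{upper}, with $L=0$ for the terms containing only $K_\Omega$. It shows that replacing all $V_j^\sharp$ by $V_j'$ changes $\mathcal C/\prod_jU(t_j)$ by at most $C\theta^L+C_L\PP(E)^c$.

Replacing each $V_j'$ by $V_j'(S^L\omega,u-T_L(\omega))$ only relabels the sums defining $\mathcal C$. These last functions are in $C_c^\infty(\R;\cB)$, so Step 1 applies to them. Let first $\PP(E)\to0$ and then $L\to\infty$.
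\end{proof}

\section{Mixing for the map and proof of Theorem~\ref{thm:map}}\label{sec:map}

Take $\widehat s$ so large that $M$ contains the supports of $v$ and $w$. By Proposition~\ref{prop:tail} and Lemmas~\ref{lem:local} and~\ref{lem:two}, the roof $h=R$ satisfies (A)--(C) with $a=\alpha$ and $\kappa=\kappa_1$.

Let $d$ be the greatest common divisor of the values of $R_\sigma$. On $\Delta$ define $\iota(\omega,\ell)=R_\ell(\omega)\bmod d$, so that $\iota\circ F=\iota+R$. Let $z\ne1$ be a $d$-th root of unity, and let $f$ be the conditional expectation of $z^\iota$ given $\pi$. As $F$ is invertible on both spaces, $f\circ F=z^Rf$. So $f=0$ by Lemma~\ref{lem:aper}. It follows that the functions $v_i=v\one_{\{\iota=i\}}$ and $w_j=w\one_{\{\iota=j\}}$, which belong to $\cH$, have integrals $\mu(v)/d$ and $\mu(w)/d$. Moreover
$$\int v\cdot w\circ\cF^n\,d\mu=\sum_{i,j\bmod d}C_{ij}(n),\qquad C_{ij}(n)=\sum_k\int_{\{R_k=n\}}v_i\cdot w_j\circ F^k\,d\mu,$$
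and $C_{ij}(n)=0$ unless $n\equiv j-i\pmod d$.

Choose an even function $K$ with $\widehat K\in C_c^\infty(-2\pi/d,2\pi/d)$ and $\sum_m\widehat K(b+2\pi m/d)=d$. Then $\int K=d$, $K(0)=1$, and $K$ vanishes on the rest of $d\Z$. Let $K_1$ be a Schwartz function with $\widehat K_1=1$ on the support of $\widehat K$. The functions $V=v_i(x)K(u)$ and $W=w_j(x)K_1(u)$ satisfy (D$'$), and for them $C(t)=\sum_nC_{ij}(n)K(t-n)$. For $n\equiv j-i$, Theorem~\ref{thm:gen} thus gives
$$C_{ij}(n)=C(n)=d^{-1}\mu(v)\mu(w)U(n)+O(n^{\alpha-1-\xi}).$$
For each $n$ there are $d$ such pairs $(i,j)$. Adding them proves the theorem.\qed

\section{Mixing for the flow}\label{sec:flow}

By Proposition~\ref{prop:tail} and Lemmas~\ref{lem:local}, \ref{lem:two} and~\ref{lem:area}, the roof $h=\tau$ satisfies (A)--(D) with $a=\beta$ and $\kappa=\kappa_2$. The flow is the suspension of $(M,F,\mu)$ under $\tau$, so $\mu(\tau)=\cV$ when $\beta>1$.

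\subsection{Proof of Theorems~\ref{thm:inf} and~\ref{thm:fin}}

By (h1) and (h2), $Q$ contains no full line. So the two open sets
$$O^\pm=\{(q,\vel):\ q\pm s\vel\notin Q\text{ for some }s>0\}$$
cover $Q\times\mathbb S^1$. With a smooth partition of unity, write $v=v^++v^-$, where $v^\pm$ has compact support in $O^\pm$. On the support of $v^+$ the next collision occurs within a bounded time. On the support of $v^-$ the same holds for the previous collision. Take $\widehat s$ so large that all these collisions, and those for $w$, are in $M$.

For $x\in M$, let $V(x,u)$ be $v^-(\Phi^ux)$ during the free flight that starts at $x$, let it be $v^+(\Phi^ux)$ during the free flight that ends at $x$, and let it be $0$ otherwise. Then
\begin{equation}\label{lift}
v(\Phi^ux)=\sum_{n\in\Z}V(F^nx,\,u-\tau_n(x)),\qquad[V]=\nu(v).
\end{equation}
Since $v$ vanishes near $\partial Q$, the function $V$ is smooth in $u$, with uniformly bounded support. Its $u$-derivatives are uniformly Lipschitz along every curve on which $F$ and $F^{-1}$ are smooth. By (P4), $V\in C_c^\infty(\R;\cH)$.

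Define $W$ from $w$ in the same way. Unfolding \eqref{lift} gives $C_{v,w}(t)=C(t)$, and Theorem~\ref{thm:gen} yields both theorems. The last expansion for $\beta=1$ follows from $1/\Gamma(1-x)=1+O(x)$.\qed

\subsection{Proof of Theorem~\ref{thm:all} and Corollary~\ref{cor}}

Apply the construction \eqref{lift} to $\one_{A_j}$. It produces a non-negative bounded function $V_j$ on $M\times\R$, with bounded support, which is continuous almost everywhere. So $V_j$ lies between two non-negative smooth functions with compact support whose integrals are arbitrarily close to $\nu(A_j)$. Up to the normalization of $\mu$, the measure in Theorem~\ref{thm:all} is $\mathcal C(V_0^\sharp,\dots,V_k^\sharp)$, which is monotone in each argument. Since $U\sim\rho$, the theorem follows from Proposition~\ref{prop:multi}.

Let $\beta=1$, and let $A_0,A$ be bounded sets of positive measure with negligible boundary. Put $N_t=\int_0^t\one_A\circ\Phi^s\,ds$. Integrate the cases $k=1,2$ of Theorem~\ref{thm:all} over the gaps. Bounded gaps contribute $O(1)$ and $O(t)$ respectively, so
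$$\int_{A_0}N_t^k\,d\nu\sim\nu(A_0)\Big(\frac{\nu(A)\,t}{\kappa_2\log t}\Big)^k\qquad(k=1,2).$$
Hence $\frac{\kappa_2\log t}tN_t\to\nu(A)$ in $L^2(\nu|_{A_0})$. Hopf's ratio ergodic theorem extends the convergence in measure to every $f\in L^1(\nu)$.\qed

\part{Appendix}
\appendix

\section{Proof of Lemma~\ref{lem:dolg}}\label{app}

The operator $I-\cL_b$ is Fredholm of index zero, so it suffices to bound it from below. For $f\in\cB$ we have
\begin{equation}\label{L2}
\int|e^{-ibT_n}f-f\circ S^n|^2=2\operatorname{Re}\int\bar f\,(f-\cL_b^nf).
\end{equation}

Assume (D$'$), in which case we may take $T=T^0$. If $\cL_bf=f\ne0$, then $e^{-ibT}f=f\circ S$ everywhere, by \eqref{L2} and continuity. So $|f|$ is constant. Evaluating at the fixed points of $S$ gives $e^{ibT}\equiv1$, that is, $b\in(2\pi/d)\Z$.

Assume (D). We follow Dolgopyat's method of approximate eigenfunctions \cite{D}. Let $|b|\ge r_0$, $\|f\|_\infty=1$ and $\varepsilon=\|(I-\cL_b)f\|$. By \eqref{LY}, $\|f\|\lesssim\jb b+\varepsilon$. So it is enough to prove $\varepsilon\gtrsim1/\log(2+|b|)$, and we may assume $\varepsilon\le1$.

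Let $\theta_1\in[\theta,1)$ be a rate for the convergence $\cL_0^n\to\Pi$, and put $\varepsilon_1=n\varepsilon+\jb b\theta_1^n$. Suppose $\varepsilon_1\le1$. We have $\|f-\cL_b^nf\|_\infty\le n\varepsilon$. Hence
$$1\le\big\|\cL_0^n|f|\big\|_\infty+n\varepsilon\le\int|f|+C\varepsilon_1,$$
so $|f|$ is within $C\varepsilon_1$ of $1$ in $L^1$. Also, the left side of \eqref{L2} is at most $2\varepsilon_1$. Finally, $f\circ S^{-n}$ is uniformly within $C\jb b\theta^n$ of a function of $\omega^-$. These three facts give unimodular functions $f_\pm$ such that
$$\E\big|e^{-ibT_n(S^{-n}\omega)}-f_-(\omega^-)f_+(\omega^+)\big|\lesssim\sqrt{\varepsilon_1}.$$
The same bound holds for $\PP^-\otimes\PP^+$.

In the definition of $\cD$ we may replace $T^0$ by $T$, as the coboundary telescopes. The terms with $j\ge0$ then vanish, and those with $j<-n$ add up to $O(\theta^n)$. In the alternating product over the four points, the factors $f_\pm$ cancel. Therefore $|1-\E e^{-ib\cD}|\lesssim\sqrt{\varepsilon_1}$.

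Since $\cD$ has a density, $\sup_{|b|\ge r_0}|\E e^{-ib\cD}|<1$. Thus $\varepsilon_1\ge c>0$ for all $n$. Choose $n\approx\log(2+|b|)$ with $\jb b\theta_1^n\le c/2$. Then $\varepsilon\ge c/(2n)$, as required.\qed

\end{document}
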